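\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{result}{Result}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppkc}{\textsc{Fair-$(p,k)$-Clustering}}

\title{Individually Fair $k$-Clustering at the Fairness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In individually fair clustering each point $v$ asks for one of $k$ centers within distance $r(v)$, and the $\ell_p$-norm of the connection distances is minimized. An $(\alpha,\beta)$-approximation stretches the radii by $\alpha$ and the cost by $\beta$. For $k$-median, Chakrabarty and Negahbani obtained $(8,8)$, and Vakilian and Yal\c{c}\i ner obtained $(3,7.081+\eps)$. We give a deterministic $(3,2+\eps)$-approximation. For general $p$ our cost factor is $((3^p+1)/2)^{1/p}+\eps$, where the best previous factor at fairness $3$ was $16+\eps$. We also prove that $3$ is the optimal fairness factor. Under the Exponential Time Hypothesis, any smaller factor forces an almost polynomial loss in cost, although fairness $2$ is attainable when cost is ignored. Finally, any $\beta$-approximation for ordinary $k$-median yields a $(2^{O(1/\eps)},\beta+\eps)$-approximation for fair $k$-median. With the best known $\beta$, this brings the cost factor to $1+2/e+\eps$.
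\end{abstract}

\section{Introduction}

A clustering of small total cost may leave some individuals far from every center. Jung, Kannan, and Lutz~\cite{JKL} proposed a safeguard. Among $n$ points, each point $v$ should have one of the $k$ centers within distance $r(v)$, the least radius at which the ball around $v$ holds $n/k$ points. They showed how to meet all these demands within a factor $2$, with no control on the $k$-median or $k$-means cost.

Later work gives $(\alpha,\beta)$-approximations, which serve each $v$ within $\alpha r(v)$ and whose $\ell_p$-norm cost is at most $\beta$ times that of the best fair solution. Mahabadi and Vakilian~\cite{MV} obtained $(7,O(p))$ by local search. Chakrabarty and Negahbani~\cite{CN} rounded a linear program and stated the guarantee $(8,2^{1+2/p})$, which is $(8,8)$ for $k$-median and $(8,4)$ for $k$-means. Vakilian and Yal\c{c}\i ner~\cite{VY} reduced the problem to matroid median, obtaining $(3,16+\eps)$ for all $p$ and $(3,7.081+\eps)$ for $k$-median. The recent account in~\cite{DKM} lists no improvement on the last bound in general metrics. Two questions remain. Can fairness $2$ be combined with constant cost? And how much larger must the cost factor be than in unconstrained clustering?

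\subsection{Our Contributions}

All results concern fixed $p$ and $\eps>0$, and our solutions never have more than $k$ centers. The algorithms allow arbitrary radii.

\begin{result}
\ppkc{} has a deterministic polynomial-time $\big(3,(\frac{3^p+1}{2})^{1/p}+\eps\big)$-approximation. This is $(3,2+\eps)$ for $k$-median and $(3,\sqrt5+\eps)$ for $k$-means.
\end{result}

The cost factor is below $3$ for every $p$, so it improves on~\cite{VY} throughout. For $p\le5$ both factors beat those of~\cite{CN}. For $p\ge6$ the cost factor stated in~\cite{CN}, at fairness $8$, is smaller than ours. However, its proof adds the $p$th powers of two successive displacements of a point, a step justified only for $p=1$. Appendix~\ref{app} shows that the resulting inequality against the LP is false for large $p$.

\begin{result}
Assume the Exponential Time Hypothesis (ETH). For $\alpha<3$ there is no polynomial-time $(\alpha,n^{1/(\log\log n)^c})$-approximation, where $c$ is an absolute constant. This holds even for the radii of~\cite{JKL}.
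\end{result}

So the answer to the first question is no, and the fairness factor in Result~1 is optimal. For $k$-median the second question also has a sharp answer, once a large constant violation is tolerated.

\begin{result}
A polynomial-time $\beta$-approximation for $k$-median gives a polynomial-time $(2^{O(1/\eps)},\beta+\eps)$-approximation for fair $k$-median. By~\cite{OAI}, one can take $\beta=1+2/e+\eps$.
\end{result}

Large radii make fairness vacuous, so no algorithm can have a better cost factor than is possible for ordinary $k$-median. We do not know whether the two optimal guarantees can hold together; in particular, we do not prove a $(3,1+2/e+\eps)$-approximation. Our running times have exponents that depend on $p$ and $\eps$, and we make no claim of practicality.

Result~1 builds on the iterative rounding of Byrka, Guo, Hu, Li, Wan, and Wang~\cite{BGH}. Opening a center deletes the fractional facilities that have it in their nearest unit of mass. That rule, the form of the cost potential, and the computation giving $(3^p+1)/2$ (our Lemma~\ref{lem:drift}) are theirs. The rule respects the radii up to a factor $3$, but it keeps the number of centers at $k$ only in expectation. They enforce the budget by moving the LP solution to a coarse grid and then removing surplus centers as in Li and Svensson~\cite{LS}. Neither step preserves radius constraints.

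We instead add a barrier term to the potential, which keeps the total mass below $k+1$ at all times. The barrier can be paid for as long as a noticeable part of the cost is still fractional. Once that fails, we finish with a variant of the rounding of Krishnaswamy, Li, and Sandeep~\cite{KLS}, whose larger constant now multiplies only a negligible quantity. Our initial guessing step also adapts ideas of~\cite{LS,KLS}.

\subsection{Other related work}

Bajpai and Chekuri~\cite{BC} give $(21,12)$- and $(36,8)$-approximations for the more general priority matroid median problem. For a common radius, Alamdari and Shmoys~\cite{AS} give $(4,8)$. Dabas, Khuller, and Maiti~\cite{DKM} study fair \emph{facility location}. They obtain $(3,1.725)$ and prove Set Cover hardness below fairness $3$. Their problem has opening costs and a separate set of candidate centers, whereas in Result~2 every point may be a center. They also report a claimed $(2,4)$-approximation for fair $k$-median by Liu, Xu, and Zhang, and refute the subroutine on which it rests. Result~2 excludes any such guarantee under ETH.

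The $(1+2/e+\eps)$-approximation for $k$-median in~\cite{OAI} refines the rounding of~\cite{BGH}. The facility location version in~\cite{HMM} uses a smoother deletion rule, for which the corresponding bound on the distance traveled is five times the LP radius.

\section{Preliminaries}

Let $(X,d)$ be a rational metric on $n$ points. Write $B(v,t)$ for the closed ball and $\cost(S)=\sum_{v\in X}d(v,S)^p$. We call points \emph{clients} when we consider their connection cost.

\begin{definition}[\ppkc]
Given $(X,d)$, radii $r:X\to\mathbb Q_{\ge0}$ and integers $p,k\ge1$, call $S\subseteq X$ \emph{$\alpha$-fair} if $d(v,S)\le\alpha r(v)$ for all $v$. The task is to minimize $\cost(S)^{1/p}$ over $1$-fair sets of size at most $k$.
\end{definition}

Algorithms are required to succeed on feasible instances. Let $S^*$ be an optimal solution and $\opt=\cost(S^*)^{1/p}$. We assume $k<n$, so $\opt>0$. Put $\gamma=(3^p+1)/2$.

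\begin{theorem}\label{thm:main}
For every fixed $p$ and $\eps>0$, a deterministic polynomial-time algorithm returns a $3$-fair set $T$ with $|T|\le k$ and $\cost(T)\le(\gamma+\eps)\opt^p$.
\end{theorem}

We use the routine \textsf{Filter} of~\cite{HS,Ples}. Given $Y\subseteq X$ and radii $R$, it scans $Y$ by nondecreasing $R$, and selects $v$ unless a point selected earlier lies within $2R(v)$ of $v$.

\begin{fact}\label{fact:filter}
Let $U$ be the output of \textsf{Filter}. The balls $B(u,R(u))$, $u\in U$, are disjoint. Every $v\in Y$ has some $u\in U$ with $R(u)\le R(v)$ and $d(u,v)\le2R(v)$.
\end{fact}

By trying powers of two, we may assume that we know $Z$ with $\opt^p\le Z\le2\opt^p$. Fix a rational $\eps\in(0,1)$ and set
\[
a=\gamma+\eps,\qquad H=\eps Z,\qquad \xi=\frac{\eps^2}{5(\gamma+3)},\qquad
\Gamma=\frac{\xi^4H}{16},\qquad \Gamma_0=\frac{\Gamma}{2\cdot3^p},\qquad \theta=\frac{\Gamma_0}{2\cdot8^p}.
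\]
Note that $Z/\theta$ is a constant. Assign each client to a nearest center of $S^*$, and let $C(o)$ be the set assigned to $o$. The next lemma shrinks the radii so that, apart from a few guessed centers, no center matters much.

\begin{lemma}\label{lem:guess}
In polynomial time one can list pairs $(O_0,R)$, with $O_0\subseteq X$ and $R\le r$, such that one pair satisfies $O_0\subseteq S^*$, $d(v,S^*)\le R(v)$ for all $v$, and
\[
\sum_{v\in C(o)}R(v)^p\le\Gamma_0\qquad\text{for all }o\in S^*\setminus O_0 .
\]
\end{lemma}

\begin{proof}
Let $g(v)$ be the least $t$ with $|B(v,t)|\,t^p\ge\theta$. Its $p$th power is rational and easy to compute. Inclusion of balls gives $g(v)\le g(w)+d(v,w)$.

Write $t_v=d(v,S^*)$ and call $v$ \emph{far} if $t_v>4g(v)$. Scan the far points by nonincreasing $t_v$, and select $q$ if $B(q,t_q/4)$ is disjoint from the balls selected earlier. A selected ball contains $B(q,g(q))$, whose points are farther than $g(q)$ from $S^*$. It thus contributes at least $\theta$ to $\cost(S^*)$, so at most $Z/\theta$ points are selected. Let $O_0$ consist of the at most $Z/\theta$ centers $o$ with $\sum_{v\in C(o)}t_v^p>\theta$. We enumerate all possibilities for $O_0$, the selected points, and their values $t_q$.

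Let $R'(v)$ be the maximum of $4g(v)$ and all $t_q$ with $q$ selected and $d(v,q)\le t_q/2$. Put $R=\min\{R',r\}$. For a far point $v$, some selected $q$ has $t_q\ge t_v$ and $d(v,q)\le(t_v+t_q)/4\le t_q/2$. Hence $t_v\le R(v)$ for every $v$.

Conversely, $d(v,q)\le t_q/2$ implies $t_v\ge t_q/2$, so $R(v)\le\max\{4g(v),2t_v\}$. For $v\in C(o)$ this gives $R(v)\le8\max\{g(o),t_v\}$. By minimality of $g(o)$, the number of points at distance less than $g(o)$ from $o$ is at most $\theta/g(o)^p$. So for $o\notin O_0$ the sum in the lemma is at most $8^p(\theta+\theta)=\Gamma_0$.
\end{proof}

Write $D_{vu}=d(v,u)^p$. For each listed pair we solve the following strengthening of the LP of~\cite{CN}:
\begin{align*}
\min\ \sum_{v,u}D_{vu}x_{vu}\quad\text{s.t.}\quad
&\sum_u x_{vu}=1\ \ \forall v,\qquad \sum_u y_u\le k,\qquad 0\le x_{vu}\le y_u\le1\ \ \forall v,u,\\
&y_u=1\ \ \forall u\in O_0,\qquad \sum_vR(v)^px_{vu}\le\Gamma_0y_u\ \ \forall u\notin O_0,\tag{LP}\\
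&x_{vu}=0\ \text{ if }d(v,u)>R(v),\text{ or if }u\notin O_0\text{ and }R(v)^p>\Gamma_0 .
\end{align*}
For the correct pair, $S^*$ gives a feasible solution of value $\opt^p$.

\section{Algorithm for \ppkc}

The algorithm maintains a list $O$ of open centers, counted with repetition, and a set of \emph{tokens}. A token is located at a point of $X$ and represents $1/Q$ of a center, where $Q=2n(n+1)$. Each client $v$ holds a set $F_v$ of at most $Q$ tokens, all within distance $R(v)$. Different clients may hold the same token. A deleted token disappears from every $F_v$. Call $v$ \emph{covered} if $d(v,O)\le3R(v)$. Define
\begin{gather*}
B_v=\min\{d(v,O),3R(v)\}^p,\qquad S_v=\{i\in F_v:aD_{vi}<B_v\},\qquad m_v=\frac{|S_v|}Q,\qquad A_v=\frac1Q\sum_{i\in S_v}D_{vi},\\
f_v=B_v-\frac1Q\sum_{i\in F_v}(B_v-aD_{vi})_+=aA_v+(1-m_v)B_v .
\end{gather*}
Thus $B_v$ is the cost of a fallback, and $f_v$ charges $a$ times the fractional cost on the useful tokens and the fallback on the rest. Observe that $0\le f_v\le B_v$ and that $f_v$ is nondecreasing in $B_v$. Finally put
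\[
A=\sum_vA_v,\qquad\Phi=\sum_vf_v,\qquad s=k+1-|O|-\frac{\#\text{tokens}}Q,\qquad\Psi=\Phi+\frac Hs .
\]
We maintain three invariants.
\begin{enumerate}
\item[(I1)] Every client is covered or holds exactly $Q$ tokens.
\item[(I2)] Every token $i$ satisfies $\sum_{v:\,i\in F_v}B_v\le\Gamma$.
\item[(I3)] $s>0$ and $\Psi\le(\gamma+3)Z$.
\end{enumerate}

Suppose that at least $Q$ tokens remain. Let $N(i)$ consist of $Q$ tokens nearest to token $i$, with ties broken arbitrarily, and let $K_c=\{i:c\in N(i)\}$. A \emph{move} $(c,K)$, where $c$ is a token and $K\subseteq K_c$, appends the location of $c$ to $O$ and deletes $K$. A move is \emph{good} if it keeps $s>0$ and does not increase $\Psi$.

\begin{algorithm}[ht]
\caption{\textsf{Barrier-Round}, for one guess $(Z,O_0,R)$}\label{alg}
\begin{algorithmic}[1]
\State Solve (LP). Discard the guess if it is infeasible or its value exceeds $Z$.
\State Set $O\gets O_0$ and create the tokens and the sets $F_v$. \Comment{Lemma~\ref{lem:init}}
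\While{$A>\eps Z$}
\State Perform a good move. \Comment{Lemma~\ref{lem:good}}
\EndWhile
\State Run \textsf{Filter} with radii $R$ on the uncovered clients. The sets $F_u$ of its output are the \emph{bundles}.
\State Delete tokens outside the bundles until at most $Q(k-|O|)$ tokens remain.\label{ln:trim}
\State Choose at most $k-|O|$ tokens meeting every bundle. \Comment{Lemma~\ref{lem:finish}}
\State \Return the set $T$ of locations in $O$ and of chosen tokens.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:init}
From a solution of \textup{(LP)} of value $\mathrm{LP}\le Z$ one can construct a state with $O=O_0$ that satisfies the invariants and has $\Psi\le a\,\mathrm{LP}+2H$.
\end{lemma}

\begin{proof}
Place $\lceil Qy_u\rceil+n$ tokens at each $u\notin O_0$. There are at most $Q(k-|O_0|)+n(n+1)$ in total, so $s\ge1/2$.

The clients in turn take the $\lceil Qx_{vu}\rceil$ least loaded tokens at each such $u$, and client $v$ adds $R(v)^p\le\Gamma_0$ to the load of each token it takes. Two loads at $u$ never differ by more than $\Gamma_0$. Their sum is at most $Q\Gamma_0y_u+n\Gamma_0$, so their average is at most $\Gamma_0$. Every load is therefore at most $2\Gamma_0$. Since $B_v\le3^pR(v)^p$, this gives (I2).

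Let $F_v$ be the $Q$ nearest tokens taken by $v$, or all of them if it took fewer. In the latter case $x_{vu}>0$ for some $u\in O_0$, so $v$ is covered. This gives (I1).

The value $f_v$ is the least cost of buying one unit of mass, when each token taken by $v$ offers mass $1/Q$ at unit price $\min\{aD_{vi},B_v\}$ and unlimited mass is available at unit price $B_v$. One way is to buy mass $x_{vu}$ from the tokens at each $u\notin O_0$ and the rest at price $B_v$. As $B_v\le D_{vu}$ for $u\in O_0$, we get $f_v\le a\sum_uD_{vu}x_{vu}$. Hence $\Psi\le a\,\mathrm{LP}+2H\le(\gamma+3)Z$.
\end{proof}

\begin{fact}\label{fact:inv}
A good move preserves the invariants.
\end{fact}

\begin{proof}
Only (I1) needs an argument. Suppose an uncovered client $v$ loses a token $i\in K_c$. Before the move, the $Q$ tokens of $F_v$ were within $2R(v)$ of $i$. Hence so was $c\in N(i)$, and $d(v,c)\le3R(v)$.
\end{proof}

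We separate the effect of a move into a gain from opening and a price for deleting. Let $B_v^c=\min\{B_v,D_{vc}\}$, and let $f_v^c\le f_v$ be the value of $f_v$ with $B_v^c$ in place of $B_v$ and with $F_v$ unchanged. Set
\[
G_c=\sum_{v:\,c\in F_v}(f_v-f_v^c),\qquad
P_{ic}=\sum_{v:\,i\in F_v}(B_v^c-aD_{vi})_+,\qquad
P_c=\frac1Q\sum_{i\in K_c}P_{ic}.
\]
By (I2), $G_c$ and $P_{ic}$ lie in $[0,\Gamma]$. By the definition of $f_v$,
\begin{equation}\label{eq:move}
\text{the move $(c,K)$ increases $\Phi$ by at most }\ \frac1Q\sum_{i\in K}P_{ic}-G_c .
\end{equation}

\begin{lemma}[after \cite{BGH}]\label{lem:drift}
If at least $Q$ tokens remain, then $\frac1Q\sum_c(G_c-P_c)\ge\eps A$ and $\frac1Q\sum_cP_c\le\Phi$, where the sums range over all tokens.
\end{lemma}

\begin{proof}
We first claim that for $x,y\ge0$,
\begin{equation}\label{eq:pair}
\big((2x+y)^p-ax^p\big)_++\big((2y+x)^p-ay^p\big)_+\le(\gamma-1)(x^p+y^p).
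\end{equation}
Convexity gives $(2x+y)^p\le3^{p-1}(2x^p+y^p)$. If both terms are positive, their sum is at most $(3^p-\gamma)(x^p+y^p)$, and $3^p-\gamma=\gamma-1$. If only one is positive, use $2\cdot3^{p-1}-\gamma\le\gamma-1$ and $3^{p-1}\le\gamma-1$.

We prove both assertions client by client. Fix $v$, write $S,m,B,f$ for its quantities, and put $d_i=d(v,i)$. Only tokens $i\in S$ receive a nonzero contribution from $v$ to $P_{ic}$.

Consider first the tokens $c\notin S$. For $i\in S$ we have $|N(i)\setminus S|=(Q-|S|)+|S\setminus N(i)|$. Match each $t\in S\setminus N(i)$ to a distinct $c\in N(i)\setminus S$. For a matched pair, $d(i,c)\le d(i,t)\le d_i+d_t$, so $B_v^c\le(2d_i+d_t)^p$. For the $Q-|S|$ unmatched tokens use $B_v^c\le B$. The contribution of $v$ to $\frac1Q\sum_{c\notin S}P_c$ is then at most
\begin{equation}\label{eq:out}
(1-m)(mB-aA_v)+\frac1{Q^2}\sum_{i,t\in S}\big((2d_i+d_t)^p-ad_i^p\big)_+
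\ \le\ (1-m)(mB-aA_v)+(\gamma-1)A_v ,
\end{equation}
by \eqref{eq:pair} and $m\le1$. Its contribution to each $G_c$ is nonnegative.

Now let $c\in S$. The contribution of $v$ to $P_c-G_c$ is exactly the change in $f_v$ under the move $(c,K_c)$. The new value of $f_v$ is at most $B_v^c\le D_{vc}$. So $v$ contributes at most
\[
A_v-mf=A_v-maA_v-m(1-m)B
\]
to $\frac1Q\sum_{c\in S}(P_c-G_c)$. Adding \eqref{eq:out} gives $(\gamma-a)A_v=-\eps A_v$, which proves the first assertion.

For $c\in S$, the contribution of $v$ to $P_c$ alone is at most $D_{vc}$. With \eqref{eq:out}, its contribution to $\frac1Q\sum_cP_c$ is at most $\gamma A_v+(1-m)B\le f$.
\end{proof}

The next lemma is the step that enforces the budget. While $A$ is large, total gains exceed total prices by a constant factor, and this margin pays for the curvature of the barrier $H/s$.

\begin{lemma}\label{lem:good}
If the invariants hold and $A>\eps Z$, then a good move exists and can be found in polynomial time.
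\end{lemma}

\begin{proof}
By (I2), $A\le\Gamma\cdot\#\text{tokens}/Q$. Since $\Gamma\le\eps Z$, more than $Q$ tokens remain. Lemma~\ref{lem:drift} and (I3) give $\frac1Q\sum_c(G_c-P_c)\ge\eps^2Z\ge5\xi\Phi$, and therefore
\begin{equation}\label{eq:margin}
\sum_cG_c\ge(1+5\xi)\sum_cP_c .
\end{equation}
Let $\Delta_c=1-|K_c|/Q$ be the amount by which the \emph{full} move $(c,K_c)$ decreases $s$. Each token lies in exactly $Q$ of the sets $K_c$, so $\sum_c\Delta_c=0$.

The algorithm tries, for every $c$ and $\ell$, the move that deletes $\ell$ tokens of $K_c$ with the smallest prices $P_{ic}$. Suppose none of these moves is good. Put $\lambda=H/s^2$ and $\tau=\xi s$. We show that every $c$ satisfies
\begin{equation}\label{eq:each}
(1+5\xi)P_c-G_c+\frac{\lambda}{1-\xi}\,\Delta_c>0 .
\end{equation}
Summing over $c$ then contradicts \eqref{eq:margin}.

\emph{Case 1: $0\le\Delta_c\le\tau$.} The full move keeps $s$ positive and raises $H/s$ by $\lambda\Delta_c\,s/(s-\Delta_c)\le\lambda\Delta_c/(1-\xi)$. It is not good, so \eqref{eq:move} gives \eqref{eq:each}.

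\emph{Case 2: $\Delta_c>\tau$.} As $\Delta_c\le1$, we have $s<1/\xi$. Then $\lambda\Delta_c>H\xi/s>H\xi^2\ge\Gamma\ge G_c$, which gives \eqref{eq:each}.

For $\Delta_c<0$ it suffices to prove
\begin{equation}\label{eq:down}
P_c-G_c>\frac{\lambda|\Delta_c|}{(1+\xi)^2}.
\end{equation}
Indeed, $(1+5\xi)P_c-G_c\ge(1+5\xi)(P_c-G_c)$, and $(1+5\xi)(1-\xi)\ge(1+\xi)^2$ because $\xi\le1/3$.

\emph{Case 3: $-\tau\le\Delta_c<0$.} The full move lowers $H/s$ by at least $\lambda|\Delta_c|/(1+\xi)$. It is not good, so \eqref{eq:down} follows.

\emph{Case 4: $\Delta_c<-\tau$.} Let $\ell=Q+\lceil Q\tau\rceil$, so that $\ell\le|K_c|$ and $\ell/Q\le2+\tau$. Consider the move deleting the $\ell$ cheapest tokens of $K_c$, and let $\pi$ be the sum of their prices divided by $Q$. Then $\pi\le(2+\tau)\Gamma$ and $\pi\le\ell P_c/|K_c|$. This move raises $s$ by at least $\tau$ and is not good, so
\[
\pi-G_c>\frac Hs-\frac H{s+\tau}=\frac{\lambda\tau}{1+\xi}=\frac{H\xi}{(1+\xi)s}.
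\]
If $\tau<2/\xi$, then $s<2/\xi^2$ and the right side exceeds $H\xi^3/4=4\Gamma/\xi\ge\pi$, which is impossible. Hence $2+\tau\le(1+\xi)\tau$. Using $G_c\ge0$ and $|K_c|\ge\ell$,
\[
P_c-G_c\ge\frac{|K_c|}{\ell}(\pi-G_c)>\frac{|\Delta_c|}{(1+\xi)\tau}\cdot\frac{\lambda\tau}{1+\xi},
\]
which is \eqref{eq:down}.
\end{proof}

Every move lengthens $O$, and $s>0$ forces $|O|\le k$. So the loop ends after at most $k$ moves. Put $k'=k-|O|$.

\begin{lemma}\label{lem:bundles}
The bundles are disjoint and have $Q$ tokens each. Line~\ref{ln:trim} can be carried out; it increases $\Phi$ by at most $\Gamma$ and does not increase $A$. Any set $T$ containing $O$ and a token of every bundle satisfies $d(v,T)^p\le B_v$ for all $v$.
\end{lemma}

\begin{proof}
The first claim follows from (I1) and Fact~\ref{fact:filter}. Since $s>0$, fewer than $Q(k'+1)$ tokens remain. So there are at most $k'$ bundles, and it suffices to delete fewer than $Q$ tokens outside them. By (I2), each deletion increases $\Phi$ by at most $\Gamma/Q$. The sets $S_v$ only shrink, so $A$ does not increase.

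The last claim is immediate for a covered client. An uncovered $v$ has a bundle $F_u$ with $R(u)\le R(v)$ and $d(u,v)\le2R(v)$, and all tokens of that bundle are within $3R(v)$ of $v$.
\end{proof}

The final rounding follows~\cite{KLS}. What matters here is that it loses nothing on the fallback terms.

\begin{lemma}\label{lem:finish}
After Line~\ref{ln:trim}, one can choose in polynomial time at most $k'$ tokens, meeting every bundle, such that $\cost(T)\le10^pA+\sum_v(1-m_v)B_v$.
\end{lemma}

\begin{proof}
Let $\hat d(v,i)$ be $d(v,i)$ rounded up to an integer power of two, with zero left unchanged. Each client keeps a set $I_v$, initially $S_v$, and a penalty $\pi_v$, initially $B_v$. We also keep a family $\mathcal C$ of disjoint token sets, initially empty. Each member has a \emph{scale} $\rho$, which is zero or a power of two, and has diameter at most $2\rho$. Consider the linear program with a variable $z_i\in[0,1]$ for each token, objective
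\[
\min\ \sum_v\Big[\sum_{i\in I_v}\big(5\hat d(v,i)\big)^pz_i+\big(1-z(I_v)\big)\pi_v\Big],
\]
and constraints
\[
\sum_iz_i\le k',\qquad z(F)\ge1\ \text{ for bundles }F,\qquad z(C)=1\ \text{ for }C\in\mathcal C,\qquad z(I_v)\le1\ \text{ for all }v .
\]
Initially $z\equiv1/Q$ is feasible, and its value is at most the bound in the lemma.

Compute an optimal vertex $z$. If $z(I_v)=1$ for some $v$, let $\rho=\max_{i\in I_v}\hat d(v,i)$ and update as follows.
\begin{enumerate}
\item If no member of $\mathcal C$ of scale at most $\rho$ meets $I_v$, remove from $\mathcal C$ all members that meet $I_v$, and insert the current set $I_v$ with scale $\rho$.
\item Set $\pi_v=(5\rho)^p$, and remove from $I_v$ the tokens with $\hat d(v,i)=\rho$.
\end{enumerate}
The vector $z$ stays feasible and keeps its value. Solve again and repeat. Each update shrinks some $I_v$, so there are polynomially many updates.

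At the end no constraint $z(I_v)\le1$ is tight, so $z$ is a vertex of the system formed by the other constraints. Apart from the bounds on the variables, these come from two laminar families: the bundles together with the set of all tokens, and $\mathcal C$. Such a system is totally unimodular, so $z$ is integral. We choose its support. Now $z(I_v)=0$ for every $v$, so the objective equals $\sum_v\pi_v$. It remains to show $d(v,T)^p\le\pi_v$.

If $v$ was never updated, this is Lemma~\ref{lem:bundles}. For the other clients, we claim that all tokens of a set that ever entered $\mathcal C$ with scale $\rho$ are within $4\rho$ of $T$. If the set stays in $\mathcal C$, it contains a chosen token and the distance is at most $2\rho$. Otherwise $\rho>0$ and it was removed by an intersecting set of scale at most $\rho/2$. Induction on the scale then gives $2\rho+4(\rho/2)=4\rho$. Finally, after step 1 of the last update of $v$, the set $I_v$ meets a member of $\mathcal C$ of scale at most $\rho$. Hence $d(v,T)\le\rho+4\rho$.
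\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg} on all guesses and return the cheapest output. By the lemmas above, every run that passes the first line takes polynomial time and returns at most $k$ centers. The output is $3$-fair by Lemma~\ref{lem:bundles}, since $R\le r$. For the correct guess, the loop ends with $\Phi\le\Psi\le a\,\opt^p+2H$ and $A\le\eps Z$. Lemmas~\ref{lem:bundles} and~\ref{lem:finish} give
\[
\cost(T)\le a\,\opt^p+2H+\Gamma+10^p\eps Z\le\big(\gamma+(7+2\cdot10^p)\eps\big)\opt^p .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Hardness below fairness three}

We use the following theorem of Manurangsi~\cite{Man}. There is a constant $c_0>0$ such that, under ETH, no polynomial-time algorithm distinguishes the following two cases for an $N$-vertex graph and an integer $\kappa\le N$.
\begin{itemize}
\item \textsc{Yes}: the graph contains a $\kappa$-clique.
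\item \textsc{No}: every $\kappa$ vertices span at most $\sigma\binom\kappa2$ edges, where $\sigma=N^{-1/(\log\log N)^{c_0}}$.
\end{itemize}

\begin{theorem}\label{thm:hard}
Assume ETH, and fix $p\ge1$, $\alpha<3$ and $c>c_0$. Then \ppkc{} has no polynomial-time $(\alpha,n^{1/(\log\log n)^c})$-approximation, even when $r(v)$ is the least radius with $|B(v,r(v))|\ge n/k$.
\end{theorem}

In the reduction, each edge of the graph becomes a heavy site, and there are too few centers to open them all. Closing an edge site creates an obligation at both of its endpoints. A clique lets many edges share few obligations.

Let $E$ be the edge set and $q=\binom\kappa2$. We may assume that $N$ is large, $\kappa\ge9$ and $|E|\ge q$. Put
\[
M=\lfloor(\kappa-1)/4\rfloor\ge\kappa/8,\qquad g=q-\kappa M\ge q/2,\qquad k_0=|E|-g,\qquad W=N^3 .
\]
The points are grouped into sites. The \emph{main} sites are:
\begin{itemize}
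\item an \emph{edge site} with $W$ points for each $e\in E$;
\item $M$ \emph{vertex sites}, with $2M$ points each, for each non-isolated vertex;
\item a \emph{link} $(e,w)$, with one point, for each edge $e$ and each of the $2M$ vertex sites $w$ of its endpoints.
\end{itemize}
Join the link $(e,w)$ to $e$ and to $w$ by edges of length one. The distance between main sites is their path distance, truncated at $3$.

Let $n_0$ be the number of points so far. Put $k=k_0+n_0$ and $n=(W+2M+1)k$. Distribute the $n-n_0\ge n_0$ remaining points among $n_0$ nonempty \emph{remote} sites, each at distance $N^6$ from every other site. Distinct points in the same site are at distance $1/n$. This is a metric, and $N\le n\le N^{O(1)}$.

\begin{fact}\label{fact:radii}
Links have radius $1$. Points of edge and vertex sites have radius at least $2$. Remote points have radius at least $1/n$.
\end{fact}

\begin{proof}
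We have $n/k=W+2M+1$. The unit ball around a link holds exactly this many points, and smaller balls hold only the link. A ball of radius below $2$ holds at most $W+2M$ points if centered in an edge site, and at most $2M+N$ if centered in a vertex site. The last claim holds because $n/k>1$.
\end{proof}

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, some $1$-fair set of size $k$ has cost at most $2^{p+1}qW$.
\end{lemma}

\begin{proof}
Open one point in each remote site, in each edge site outside the clique, and in each vertex site of the clique. This opens $n_0+|E|-q+\kappa M=k$ points. Every link is adjacent to an open site. An edge site of the clique is at distance $2$ from an open vertex site. A vertex site outside the clique is at distance $2$ from an open edge site. By Fact~\ref{fact:radii} the solution is $1$-fair. Its cost is at most $2^pqW+2^p\cdot2M^2N+2M|E|+1\le2^{p+1}qW$.
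\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every $\alpha$-fair set $T$ with $|T|\le k$ has cost at least $qW/(8\sqrt\sigma)$.
\end{lemma}

\begin{proof}
If $T$ misses a remote site, its cost is at least $N^6$, which suffices. So assume that at most $k_0$ centers lie in main sites. A center \emph{touches} an edge site or vertex site if it lies in that site or is an adjacent link. Each center touches at most one site of each kind. The link $(e,w)$ has a center at distance less than $3$, so $e$ or $w$ is touched.

At least $|E|-k_0=g$ edge sites are untouched. Let $h$ be the number of vertices incident to these edges. All $Mh$ sites of those vertices are touched, by distinct centers that lie outside the edge sites. Hence at most $k_0-Mh$ edge sites contain a center. At least $Mh$ edge sites contain none, and so $\cost(T)\ge WMh$.

These $h$ vertices span at least $q/2>\sigma q$ edges, so $h>\kappa$. Averaging over their $\kappa$-subsets gives $q/2\le\sigma\binom h2$, whence $h\ge\sqrt{q/\sigma}\ge\kappa/(2\sqrt\sigma)$. Therefore $\cost(T)\ge W\kappa^2/(16\sqrt\sigma)\ge qW/(8\sqrt\sigma)$.
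\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\beta=n^{1/(\log\log n)^c}$. Since $c>c_0$ and $N\le n\le N^{O(1)}$, we have $\beta^p2^{p+1}<1/(8\sqrt\sigma)$ for large $N$. Run the supposed algorithm up to its time bound. Answer \textsc{Yes} exactly when it returns an $\alpha$-fair set of at most $k$ centers with cost at most $\beta^p2^{p+1}qW$. By Lemmas~\ref{lem:yes} and~\ref{lem:no} the answer is correct, contradicting~\cite{Man}.
\end{proof}

\section{Matching the unconstrained cost for \textsc{$k$-Median}}

In this section $p=1$. Ordinary $k$-median means the problem without radii, with centers chosen among the points.

\begin{theorem}\label{thm:black}
Suppose ordinary $k$-median has a polynomial-time $\beta$-approximation. Fix $\eps\in(0,1)$ and let $L=\lceil e^{4/\eps}\rceil$. Then fair $k$-median has a polynomial-time $(3L,(1+5\eps)\beta)$-approximation.
\end{theorem}

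Theorem~1.1 of the preprint~\cite{OAI} gives, for every fixed $\eps>0$, a deterministic polynomial-time $(1+2/e+\eps)$-approximation for rational metric $k$-median with any specified set of candidate centers. Together with Theorem~\ref{thm:black} it yields Result~3.

The proof uses the standard device of cutting balls at a random radius. Let $U$ be the output of \textsf{Filter} on $X$ with radii $Lr$. For $t\in[1,L]$, the \emph{zones} $X_u=B(u,t\,r(u))$, $u\in U$, are disjoint. Let $X_0$ be the set of remaining points, and put
\[
\pi(v)=\min_{u\in U}\big(d(v,u)+t\,r(u)\big).
\]
A \emph{split solution} consists of nonempty sets $T_u\subseteq X_u$ and a possibly empty set $T_0\subseteq X_0$, of total size at most $k$. Its \emph{value} is
\[
\sum_{u\in U}\sum_{v\in X_u}d(v,T_u)+\sum_{v\in X_0}\min\{d(v,T_0),\pi(v)\}.
\]
The union of these sets meets every zone. So its cost is at most the value, and it is $3L$-fair by Fact~\ref{fact:filter}.

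\begin{lemma}\label{lem:split}
For some $t\in[1,L]$ there is a split solution of value at most $(1+\eps)\opt$.
\end{lemma}

\begin{proof}
Draw $t$ with density $1/(t\ln L)$ and intersect $S^*$ with each part. Every zone $X_u$ receives a center within $r(u)$ of $u$. Let $o$ be the optimal center of a client $v$.
\begin{itemize}
\item If $v$ and $o$ lie in the same part, $v$ pays at most $d(v,o)$.
\item If $v\in X_u$ and $o\notin X_u$, it pays at most $d(v,u)+r(u)\le2t\,r(u)$.
\item If $v\in X_0$ and $o\in X_u$, it pays at most $\pi(v)\le d(v,o)+2t\,r(u)$.
\end{itemize}
So the excess over $d(v,o)$ is at most the sum of $2t\,r(u)$ over the zones containing exactly one of $v$ and $o$. The balls $B(u,Lr(u))$ are disjoint, so only two choices of $u$ can ever contribute. For each of them with $r(u)>0$, the contributing values of $t$ form an interval of length at most $d(v,o)/r(u)$. Its expected contribution is thus at most $2d(v,o)/\ln L$. Summing over $v$, the expected value is at most $(1+4/\ln L)\opt\le(1+\eps)\opt$.
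\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:black}]
The partition changes only at the values $t=d(v,u)/r(u)$. Lowering $t$ without changing the partition does not increase any value. So it suffices to try $t=1$ and these $O(n^2)$ values. For each $t$, run the $\beta$-approximation on every zone with every positive budget.

For $X_0$, let $\pi'(v)=\pi(v)+\eps Z/n$. Add $W=\lfloor4\beta n/\eps\rfloor+1$ new points, at mutual distance $\eps Z/W$ and at distance $\pi'(v)$ from each $v\in X_0$. Replace $d(v,w)$ by $\min\{d(v,w),\pi'(v)+\pi'(w)\}$ for $v,w\in X_0$. Since $\pi'$ is $1$-Lipschitz, this is a metric. For every $h\ge0$, run the $\beta$-approximation on it with budget $h+1$. If the output contains a new point, keep its at most $h$ points in $X_0$ as a candidate for $T_0$. The $X_0$-term of this candidate is at most the cost of the output.

Take $t$ and the split solution from Lemma~\ref{lem:split}. Let $h$ be its number of centers in $X_0$, and $V_0\le2Z$ its $X_0$-term. The auxiliary instance with budget $h+1$ has optimum at most $V_0+2\eps Z\le4Z$. A solution containing no new point costs at least $W\eps Z/n>4\beta Z$. So the output does contain a new point, and it gives a candidate whose term is at most $\beta(V_0+2\eps Z)$.

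A knapsack dynamic program now picks one computed solution per part, with total size at most $k$ and least total value. That value is at most $\beta\big((1+\eps)\opt+2\eps Z\big)\le(1+5\eps)\beta\,\opt$.
\end{proof}

\appendix
\section{An integrality gap for large $p$}\label{app}

The cost guarantee in~\cite{CN} comes from Lemma~4 there, which bounds $\cost(T)$ by $2^{p+2}$ times the value of the standard LP. We show that for large $p$ no set of $k$ centers need satisfy this bound, even when the radii are too large to matter.

Let $m=32$, $\ell=6/5$ and $\rho=m^{1/p}$, with $p$ large enough that $2\rho\le1+\ell$. Take disjoint sets $Y$ and $Y'$ of $N=8m^3$ and $m$ points, and let $k=(N+m)/m$. Add two further kinds of points.
\begin{itemize}
\item For each $m$-subset of $Y$, a \emph{red} point joined to its members by edges of length $\ell$.
\item For each $(m-1)$-subset of $Y$ and each $b\in Y'$, a \emph{blue} point joined to the members of the subset by edges of length $1$ and to $b$ by an edge of length $\rho$.
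\end{itemize}
Use the path metric. Spread total weight $\ell^{-p}$ evenly over the red points and total weight $1$ over the blue points, and give $Y\cup Y'$ negligible weight. After scaling, such weights can be realized to any precision by nearly coincident copies. Opening $1/m$ at each point of $Y\cup Y'$ costs $1$ on the red points and $2-1/m$ on the blue points. So the LP value is below $3$.

Let $|T|\le k$. Suppose $T$ has $h'$ points in $Y'$ and $h$ points that are blue or in $Y$. Call a point of $Y$ \emph{touched} if it or one of its neighbors is in $T$. At most $m(k-h-h')+(m-1)h$ points are touched, so at least $mh'+h-m$ are untouched.

If $h'\ge2$ or $h\ge2m$, some red point has only untouched neighbors, and it is at distance at least $\ell+2$ from $T$. The cost is then at least $(8/3)^p/\binom Nm$, which exceeds $16\cdot2^p$ for large $p$.

Otherwise the $h$ centers touch fewer than $2m^2$ points of $Y$. At most a fraction $2m^3/N=1/4$ of the blue points are adjacent to one of those, and at most a fraction $1/m$ are adjacent to a center in $Y'$. Every other blue point is at distance at least $\min\{1+\ell,2\rho,3\}=2\rho$ from $T$. The cost is at least $\frac12(2\rho)^p=16\cdot2^p$.

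In both cases the cost exceeds $2^{p+2}$ times the LP value.

\end{document}
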